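\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[From non-divergence to counting]{Beyond linear independence:\\ from non-divergence to counting and Poisson statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vinogradov's system of degree $n$ in $2s$ variables has only diagonal solutions when $s\le n$, and almost all of its solutions are expected to be diagonal whenever $s<n(n+1)/2$. We prove the corresponding statement, in this whole range and with a power saving, for the linearization of the system about its diagonal,
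$h_1\ga'(x_1)+\cdots+h_s\ga'(x_s)=0$,
where $\ga$ is the moment curve. The range is sharp. It follows that a random polynomial of degree $d\ge2$ has Poissonian $m$-level correlations modulo one on average exactly when $m<(d+1)(d+2)/2$, and almost surely when $m\le (d+1)(d+2)/4$. Our main tool is a general theorem which determines, for every polynomial matrix $M$, the size of the least nonzero integer solution of $M(x)h=0$ for almost all integer vectors $x$. The conjecture for the nonlinear system is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\ga(t)=(t,t^2,\dots,t^n)$ be the moment curve, and put $K=n(n+1)/2$. By work of Bourgain, Demeter, and Guth \cite{BDG16} and of Wooley \cite{Woo19}, for $s\le K$ the Vinogradov system
\begin{equation}\label{eq:vin}
\ga(x_1)+\cdots+\ga(x_s)=\ga(y_1)+\cdots+\ga(y_s)
\end{equation}
has $O(X^{s+\ep})$ solutions in integers between $1$ and $X$. This bound is essentially attained by the diagonal solutions, in which $y$ is a permutation of $x$. It does not tell us whether those solutions dominate.

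For $s\le n$ there are no others. Gressman, Guo, Pierce, Roos, and Yung \cite{GGPRY21} turned a stable form of this fact into a square function estimate in $L^{2n}$. They asked whether the estimate persists for larger exponents, and how many off-diagonal solutions appear once $s>n$. The first question was answered, in the optimal range and up to an $\ep$-loss, by Maldague \cite{Mal22} and by Guth and Maldague \cite{GM23}. On the second, one expects only $o(X^s)$ off-diagonal solutions for every $s<K$. Vaughan and Wooley \cite{VW97} proved this for $s=n+1$ and $n\ge3$.

The argument of \cite{GGPRY21} rests on a linear statement: the tangent vectors $\ga'(x_i)$ at $n$ distinct points are independent. At more than $n$ points they are necessarily dependent, but one may hope that they rarely satisfy a relation with small integer coefficients. In this paper we determine exactly how far this weaker form of independence extends. We do so for the linearization of \eqref{eq:vin}, where we obtain an asymptotic formula throughout the subcritical range, and for typical points on an arbitrary polynomial curve.

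\subsection{Counting up to the critical exponent}

Write $y_i=x_i+h_i$ in \eqref{eq:vin} and keep the terms that are linear in $h$. With $\phi(t)=(1,t,\dots,t^{n-1})$, the result is the system
\begin{equation}\label{eq:lin}
h_1\phi(x_1)+\cdots+h_s\phi(x_s)=0,\qquad 1\le x_i\le X,\quad |h_i|\le X .
\end{equation}
Like \eqref{eq:vin}, it consists of equations of degrees $1,\dots,n$ in $2s$ variables, so it has the same critical exponent $K$. Let $L_{s,n}(X)$ be the number of its integer solutions. We call a solution \emph{diagonal} if, for every integer $a$, the $h_i$ with $x_i=a$ add up to zero.

\begin{thm}\label{thm:main}
Let $n\ge2$. If $s<n(n+1)/2$, there is $\delta=\delta(s,n)>0$ such that \eqref{eq:lin} has $O(X^{s-\delta})$ off-diagonal solutions. Consequently
\[
L_{s,n}(X)=c_sX^s+O(X^{s-\delta}),
\]
where the constant $c_s>0$ is given by \eqref{eq:cs} and does not depend on $n$. If $s\ge n(n+1)/2$, then for large $X$ there are $\gtrsim X^{2s-K}\ge X^s$ off-diagonal solutions.
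\end{thm}

The closest earlier result is the upper bound $L_{s,n}(X)\lesssim X^{s+\ep}$ for $s\le K$. This follows from a mean value estimate of Wooley \cite[Lemma 2.1]{Woo26}, which can be deduced from the decoupling theorem of Guo and Zorin-Kranich \cite{GZK20}. We use that estimate. By itself it cannot separate the off-diagonal solutions from the diagonal ones, which already saturate it.

Theorem \ref{thm:main} has an immediate analytic meaning. Let $u_1,\dots,u_X$ be trigonometric polynomials of degree at most $X$ with coefficients bounded by $1$. Expanding both sides shows that for every integer $1\le s<K$,
\[
\int_{\T^n}\Big(\sum_{x=1}^X u_x(\beta\cdot\phi(x))\Big)^s d\beta
=\int_{\T^X}\Big(\sum_{x=1}^X u_x(\theta_x)\Big)^s d\theta+O(X^{s-\delta}).
\]
The functions $u_x(\beta\cdot\phi(x))$ are only $n$-wise independent. Nevertheless, up to this error, their sum has the moments of a sum of independent random variables to order $n(n+1)/2-1$.

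\subsection{Counting implies Poisson statistics}

Fix $d\ge2$ and an arbitrary real sequence $(\vartheta_x)$. For $\alpha\in\T^d$ put
\[
P(x)=\vartheta_x+\alpha_1x+\cdots+\alpha_dx^d .
\]
For $m\ge2$ and $f\in C_c^\infty(\R^{m-1})$, the $m$-level correlation of $P(1),\dots,P(X)$ modulo one is
\[
R_m(f,X,\alpha)=\frac1X\sum_{\substack{1\le x_1,\dots,x_m\le X\\ \text{distinct}}}\ \sum_{l\in\Z^{m-1}}
f\Big(\big(X(P(x_i)-P(x_m)+l_i)\big)_{i<m}\Big).
\]
For independent uniformly distributed points this tends to $\int f$, which is called the Poissonian value.

\begin{thm}\label{thm:poisson}
Let $d\ge2$ and $m\ge2$.
\begin{itemize}
\item[(a)] If $m<(d+1)(d+2)/2$, then for some $\delta>0$ and every $f$,
\[
\int_{\T^d}R_m(f,X,\alpha)\,d\alpha=\int f+O_f(X^{-\delta}).
\]
If $m\ge(d+1)(d+2)/2$ and $\vartheta=0$, there is an $f$ for which the left side does not tend to $\int f$.
\item[(b)] If $m\le(d+1)(d+2)/4$, then for almost every $\alpha\in\T^d$ we have $R_m(f,X,\alpha)\to\int f$ as $X\to\infty$, for every $f$.
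\end{itemize}
\end{thm}

Pellegrinotti \cite{Pel88} showed that the first four moments for quadratic polynomials with random coefficients are Poissonian. For $d=2$, part (a) reaches the fifth order and shows that the sixth fails, while part (b) gives the triple correlation almost surely. For the one-parameter family $\alpha x^d$, which we do not treat, Rudnick and Sarnak \cite{RS98} established the pair correlation for almost every $\alpha$. Lutsko, Rome, and Technau \cite{LRT26} recently obtained the $m$-level correlation for that family when $d$ is sufficiently large in terms of $m$.

\subsection{Non-divergence implies linear independence}

The new ingredient behind both theorems has nothing to do with the moment curve. Let $\F=\Q(y_1,\dots,y_k)$. The Pl\"ucker coordinates of a nonzero subspace $U\subset\F^r$ can be scaled to be polynomials with no common factor. We write $\deg U$ for the largest of their total degrees, and we put $\deg\{0\}=0$. For a matrix $M$ with $r$ columns and entries in $\Z[y_1,\dots,y_k]$, define
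\[
\mu(M)=\min\Big\{\frac{\deg U}{\dim U}\ :\ \{0\}\ne U\subset\ker M\subset\F^r\Big\},
\]
with $\mu(M)=\infty$ if the kernel is trivial.

\begin{thm}\label{thm:general}
For every $\theta<\mu(M)$ there is $c>0$ with the following property. The number of $x\in\{1,\dots,X\}^k$ for which $M(x)h=0$ has an integer solution with $0<|h|\le X^\theta$ is $O(X^{k-c})$. Conversely, if $\mu(M)<\infty$, then for all but $O(X^{k-1})$ of these $x$ there is an integer solution with $0<|h|\lesssim X^{\mu(M)}$.
\end{thm}

In other words, Siegel's lemma gives the correct exponent for almost every member of any polynomial family, provided that it is applied to the best algebraic subfamily of solutions. For matrices with independent entries, the sharpness of Siegel's lemma is known; see \cite{BM19}. In a general family the number of candidates $h$ can be far larger than the number of parameters $x$, so that estimating the contribution of each $h$ separately gives nothing. For curves we compute $\mu(M)$ exactly.

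\begin{thm}\label{thm:curves}
Let $P_1,\dots,P_n\in\Z[t]$ be nonzero polynomials of degrees $d_1<\cdots<d_n$, let $r>n$, and put $\mu=(d_1+\cdots+d_n)/(r-n)$. For every $\ep>0$ there is $c>0$ such that, for all but $O(X^{r-c})$ tuples $x\in\{1,\dots,X\}^r$, the lattice
\[
\{h\in\Z^r\ :\ h_1P_j(x_1)+\cdots+h_rP_j(x_r)=0\ \text{ for } 1\le j\le n\}
\]
has rank $r-n$ and all of its successive minima lie between $X^{\mu-\ep}$ and $X^{\mu+\ep}$.
\end{thm}

For instance, the least relation $h_1x_1^d+\cdots+h_rx_r^d=0$ among $r$ typical $d$-th powers has size $X^{d/(r-1)+o(1)}$. For the curve $\phi$ we have $\mu=\binom n2/(r-n)$, which exceeds $1$ precisely when $r<K$. This is how the critical exponent enters our proof.

We deduce Theorem \ref{thm:general} from the quantitative non-divergence theorem of Kleinbock and Margulis \cite{KM98}. That theorem concerns lattices depending continuously on a real parameter, whereas the lattice $\ker M(x)\cap\Z^r$ changes completely when $x$ moves by one unit. We therefore replace a solution $(x,h)$ by the point mass $h\delta_x$, regarded as a functional on polynomials of bounded degree. All these functionals lie in one fixed lattice, on which real translations act by unipotent matrices. Evaluating polynomials of bounded degree at integer points is the basic device of the determinant method of Bombieri and Pila \cite{BP89}. The extraction of a fixed exceptional subspace from a slope is in the spirit of Faltings and W\"ustholz \cite{FW94}. Slopes of lattices attached to rational points also appear in Peyre's notion of freeness \cite{Pey17}.

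Theorem \ref{thm:curves} shows that few tuples carry a small relation. To count solutions we must also know that those tuples do not carry too many. This leads to the following result, from which Theorems \ref{thm:main} and \ref{thm:poisson} follow.

\begin{prop}\label{prop:key}
Let $n\ge3$ and $G\subset\{1,\dots,r\}$. Suppose that either
\begin{itemize}
\item[(i)] $r<K$ and $G=\emptyset$, or
\item[(ii)] $r=K$ and $2\le|G|\le r-2$.
\end{itemize}
Then for some $\delta>0$, the system \eqref{eq:lin} with $s=r$ has $O(X^{r-\delta})$ solutions in which $x_1,\dots,x_r$ are distinct, $h\ne0$, and $\sum_{i\in G}h_i=0$.
\end{prop}

We have not been able to carry the method over to \eqref{eq:vin} itself. It relies on the solutions above a fixed $x$ forming a lattice, and so the conjecture for the nonlinear system is not settled by this paper. Nor do we obtain an asymptotic formula at $s=K$, or the limiting gap distribution of $P(x)$ modulo one. The exponents $\delta$ and $c$ that we produce are small.

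\subsection*{Notation} We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$. Here $C$ may depend on all fixed data, including $\ep$, but not on $X$ or on the parameter $H$ used below. Both $X$ and $H$ are positive integers. We put $[X]=\{1,\dots,X\}$, and $[X]^r_*$ is the set of $r$-tuples of distinct elements of $[X]$. The maximum norm is $|\cdot|$, and $\|\cdot\|$ is the Euclidean norm, also on exterior powers. Finally $\T=\R/\Z$ and $e(t)=e^{2\pi it}$.

\section{Elementary arguments for the linearized system}

For $x\in\Z^r$ let
\[
\Lambda_x=\{h\in\Z^r\ :\ h_1\phi(x_1)+\cdots+h_r\phi(x_r)=0\}.
\]
Let $N_r(X)$ be the number of pairs $(x,h)$ with $x\in[X]^r_*$, $h\in\Lambda_x$ and $0<|h|\le X$. The Vandermonde determinant shows that $N_r(X)=0$ for $r\le n$.

Put $v_1=1$. For $b\ge2$, let $v_b$ be the volume of $\{u\in[-1,1]^{b-1}:|u_1+\cdots+u_{b-1}|\le1\}$. Define
\begin{equation}\label{eq:cs}
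c_s=\sum_\pi\prod_{B\in\pi}v_{|B|},
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,s\}$.

\begin{lem}\label{lem:merge}
The system \eqref{eq:lin} has $c_sX^s+O(X^{s-1})$ diagonal solutions. The number of off-diagonal solutions in which $x_1,\dots,x_s$ take exactly $r$ distinct values is $O(X^{s-r}N_r(sX))$.
\end{lem}

\begin{proof}
Sort the solutions according to the partition $\pi$ that records which of the $x_i$ coincide, and let $r$ be its number of blocks. There are $X^r+O(X^{r-1})$ choices of $x$. In a diagonal solution, each block of size $b$ carries $v_bX^{b-1}(1+O(X^{-1}))$ choices of weights $h_i$. This gives the first claim.

In an off-diagonal solution, adding up the weights in each block produces a pair counted by $N_r(sX)$. Each such pair arises from $O(X^{s-r})$ solutions.
\end{proof}

Next we show that the range in Theorem \ref{thm:main} cannot be enlarged.

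\begin{lem}\label{lem:lower}
If $s\ge K$ and $X$ is large, then $N_s(X)\gtrsim X^{2s-K}$.
\end{lem}

\begin{proof}
Choose $\eta\in(0,1)$ with $s^n\eta^{n(n-1)/2}\le1/2$. Fix any of the $\gtrsim X^s$ tuples $x\in[X]^s_*$ with $|x|\le\eta X$. For $h\in[X]^s$, the sum $\sum_ih_ix_i^j$ is a positive integer not exceeding $sX(\eta X)^j$. Hence $\sum_ih_i\phi(x_i)$ takes at most $X^K/2$ values, and one of them is taken at least $2X^{s-K}$ times. Taking differences, we find at least $X^{s-K}$ nonzero $h\in\Lambda_x$ with $|h|\le X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:key}]
The lower bound is Lemma \ref{lem:lower}. If $n=2$ and $s<K$, then $s\le n$ and every solution is diagonal. If $n\ge3$, case (i) of the proposition gives $N_r(X)\lesssim X^{r-\delta}$ for all $r\le s<K$. In either case Lemma \ref{lem:merge} completes the proof.
\end{proof}

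\section{Proof of Theorem \ref{thm:general}: from real to integer parameters}

We first dispose of the converse statement. Let $U$ attain the minimum in the definition of $\mu(M)$. Let $\omega(y)$ be its Pl\"ucker vector, scaled to have integer polynomial coordinates of degree at most $\deg U$. For all but $O(X^{k-1})$ points $x\in[X]^k$ we have $\omega(x)\ne0$. Then $\omega(x)$ represents a rational subspace of $\ker M(x)$ of dimension $\dim U$. The integer points of this subspace form a lattice of determinant at most $\|\omega(x)\|\lesssim X^{\deg U}$, and Minkowski's theorem supplies the required solution.

We turn to the main assertion. If $\mu(M)=\infty$, some $r\times r$ minor of $M$ is a nonzero polynomial, and the assertion is clear. It is also clear for $\theta<0$. We may therefore write $\mu=\mu(M)$ and fix $\theta_1$ with
\[
0\le\theta<\theta_1<\mu<\infty .
\]

\subsection{Two preliminary facts}

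We use quantitative non-divergence in the following form.

\begin{lem}[Kleinbock--Margulis]\label{lem:KM}
Let $A(y)$ be a matrix with $q$ columns whose entries are real polynomials of degree at most $b$ in $y\in\R^k$, and assume that it has rank $q$ for every $y$. Let $B\subset\R^k$ be a ball and let $\sigma>0$. Suppose that
\[
\sup_{y\in B}\|A(y)v_1\wedge\cdots\wedge A(y)v_j\|\ge\sigma^j
\]
for all $1\le j\le q$ and all linearly independent $v_1,\dots,v_j\in\Z^q$. Then for every $\tau>0$,
\[
\big|\{y\in B:\ \|A(y)v\|<\tau\sigma\text{ for some }v\in\Z^q\setminus\{0\}\}\big|\le C\tau^\kappa|B|,
\]
where $C,\kappa>0$ depend only on $k,q,b$.
\end{lem}

This is \cite[Theorem 5.2]{KM98}, applied to the map $y\mapsto\sigma^{-1}(A(y)^TA(y))^{1/2}\in GL_q(\R)$. The covolumes that occur there are square roots of polynomials of bounded degree. They are therefore good functions in the sense of that paper, with uniform constants.

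The second fact says that the degree of a subspace is at least the total degree of its graded pieces.

\begin{lem}\label{lem:graded}
Let $U$ be a subspace of $\F^r\oplus\cdots\oplus\F^r$, with $l$ summands. For $1\le a\le l$, let $U_a\subset\F^r$ consist of the $a$-th components of those vectors in $U$ whose later components all vanish. Then
\[
\dim U=\sum_a\dim U_a,\qquad \deg U\ge\sum_a\deg U_a .
\]
\end{lem}

\begin{proof}
For each $a$, choose vectors in $U$ whose later components vanish and whose $a$-th components form a basis of $U_a$. Together these vectors form a basis of $U$, which proves the first claim.

Consider the Pl\"ucker coordinates of $U$ that use exactly $\dim U_a$ columns from the $a$-th summand, for each $a$. In the chosen basis they are determinants of block triangular matrices. Let $\omega$ and $\omega_a$ be the coprime polynomial Pl\"ucker vectors of $U$ and $U_a$. It follows that these coordinates of $\omega$ form the vector $\lambda\,\omega_1\otimes\cdots\otimes\omega_l$ for some nonzero $\lambda\in\F$. The coordinates of the tensor product have no common factor, so $\lambda$ is a polynomial. One of those coordinates has degree $\sum_a\deg U_a$, and the second claim follows.
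\end{proof}

\subsection{A lattice that contains all the point masses}

Let $D_0$ be the largest degree of an entry of $M$, and let $D>D_0$ be a large integer, to be fixed shortly. Let $\mathcal P$ be the group of polynomials in $\Z[z_1,\dots,z_k]$ of degree at most $D$. We define $\Gamma$ to be the group of all homomorphisms $\ell=(\ell_1,\dots,\ell_r):\mathcal P\to\Z^r$ such that
\begin{equation}\label{eq:Gamma}
\sum_{i=1}^r\ell_i(M_{ji}\,p)=0\qquad\text{for every row $j$ and every $p\in\mathcal P$ of degree at most $D-D_0$.}
\end{equation}
If $x\in\Z^k$ and $h\in\Z^r$ satisfy $M(x)h=0$, then the point mass
\[
\ell^{x,h}:\ p\longmapsto p(x)h
\]
belongs to $\Gamma$.

Extend each $\ell$ linearly to polynomials with coefficients in $\Z[y]$, and record its moments about $y$:
\[
g(y)\ell=\big(\ell((z-y)^\alpha)\big)_{|\alpha|\le D}.
\]
In this section $|\alpha|$ denotes the total degree of a multi-index $\alpha$. We identify $\ell$ with the integer vector $g(0)\ell$. Then $g(y)$ is a unipotent matrix, and both it and its inverse have entries in $\Z[y]$. For real $y$ we have
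\begin{equation}\label{eq:near}
\|g(y)\ell^{x,h}\|\lesssim|h|\qquad\text{whenever }|x-y|\le1 .
\end{equation}

For a subgroup $\Delta\subset\Gamma$, let $w_\Delta$ be the exterior product of a basis, with $w_{\{0\}}=1$. The coordinates of $g(y)w_\Delta$ lie in $\Z[y]$, and we let $\deg\Delta$ be the largest of their degrees. Finally put
\[
E=r\cdot\#\{\alpha:\ D-D_0<|\alpha|\le D\},
\]
so that $E=O(D^{k-1})$ with a constant independent of $D$.

\begin{lem}\label{lem:slope}
Every subgroup $\Delta\subset\Gamma$ satisfies $\deg\Delta\ge\mu\cdot(\rk\Delta-E)$.
\end{lem}

\begin{proof}
Let $U$ be the $\F$-span of $g(y)\Delta$. Since $g(y)^{-1}$ has polynomial entries, a common factor of the coordinates of $g(y)w_\Delta$ would divide the constant vector $w_\Delta$. Thus $\deg U=\deg\Delta$.

Write the elements of $U$ as $u=(u_\alpha)_{|\alpha|\le D}$ with $u_\alpha\in\F^r$. Order the multi-indices so that $|\alpha|$ is nondecreasing. Take $p=(z-y)^\alpha$ in \eqref{eq:Gamma}, and expand $M(z)$ in powers of $z-y$. This gives
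\[
\sum_{|\beta|\le D_0}\frac{\partial^\beta M(y)}{\beta!}\,u_{\alpha+\beta}=0\qquad(u\in U,\ |\alpha|\le D-D_0).
\]
If all components of $u$ after $u_\alpha$ vanish, this reads $M(y)u_\alpha=0$. In the notation of Lemma \ref{lem:graded}, we conclude that $U_\alpha\subset\ker M$ for $|\alpha|\le D-D_0$. For these $\alpha$ we therefore have $\deg U_\alpha\ge\mu\dim U_\alpha$. The remaining $U_\alpha$ have total dimension at most $E$ and nonnegative degrees. Now apply Lemma \ref{lem:graded}.
\end{proof}

\subsection{The exceptional subgroup}

The quantity $\deg\Delta-\theta_1\rk\Delta$ takes finitely many values, and it is unchanged when $\Delta$ is replaced by its saturation in $\Gamma$. Let $\Gamma_0$ be a saturated subgroup that minimizes it. Comparison with the zero subgroup gives $\deg\Gamma_0\le\theta_1\rk\Gamma_0$. By Lemma \ref{lem:slope},
\[
\rk\Gamma_0\le\frac{\mu E}{\mu-\theta_1}=O(D^{k-1}).
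\]
We now fix $D$ so large that $r\cdot\rk\Gamma_0<\binom{D+k}{k}=\rk\mathcal P$. Then there is a nonzero $p_0\in\mathcal P$ with $\ell(p_0)=0$ for all $\ell\in\Gamma_0$. Neither $\Gamma_0$ nor $p_0$ depends on $X$.

Suppose that $x\in[X]^k$ admits an integer solution $h$ with $0<|h|\le X^\theta$. If $\ell^{x,h}\in\Gamma_0$, then $p_0(x)h=0$, so $p_0(x)=0$. There are $O(X^{k-1})$ such $x$. It remains to count the $x$ for which $\ell^{x,h}\notin\Gamma_0$, and we may assume that $\Gamma_0\ne\Gamma$.

Write $\Gamma=\Gamma_0\oplus\Gamma_1$ and identify $\Gamma_1$ with $\Z^q$. Put $W(y)=g(y)w_{\Gamma_0}$ and define
\[
A(y)v=W(y)\wedge g(y)v\qquad(v\in\Gamma_1\otimes\R).
\]
This is a polynomial matrix of rank $q$ at every real $y$. Let $v_1,\dots,v_j\in\Gamma_1$ be linearly independent, and let $\Delta$ be the group that they generate together with $\Gamma_0$. Exterior multiplication by $W(y)$ vanishes on the span of $g(y)\Gamma_0$. On the orthogonal complement of that span it is $\|W(y)\|$ times an isometry. Hence
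\[
\|A(y)v_1\wedge\cdots\wedge A(y)v_j\|^2=\|W(y)\|^{2(j-1)}\,\|g(y)w_\Delta\|^2 .
\]
The right side is a polynomial with integer coefficients and of bounded degree. By the minimality of $\Gamma_0$ we have $\deg\Delta\ge\deg\Gamma_0+j\theta_1$, so its degree is
\[
2(j-1)\deg\Gamma_0+2\deg\Delta\ \ge\ 2j(\deg\Gamma_0+\theta_1).
\]
An integer polynomial of exact degree $b$ has supremum $\gtrsim_{b,k}X^b$ on $[0,X]^k$. Indeed, after rescaling to the unit cube it has a coefficient of size at least $X^b$. Thus the hypothesis of Lemma \ref{lem:KM} holds on the ball $B$ circumscribed about $[0,X]^k$, with
\[
\sigma=c_1X^{\deg\Gamma_0+\theta_1}
\]
for a constant $c_1>0$ independent of $X$.

Now let $\ell^{x,h}\notin\Gamma_0$, and let $v\ne0$ be its component in $\Gamma_1$. For every $y$ in the cube $x+(-1,0)^k\subset B$, the bound \eqref{eq:near} gives
\[
\|A(y)v\|=\|W(y)\wedge g(y)\ell^{x,h}\|\lesssim X^{\deg\Gamma_0+\theta}\lesssim X^{\theta-\theta_1}\sigma .
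\]
These cubes are disjoint and have volume one. By Lemma \ref{lem:KM}, there are $O(X^{k-\kappa(\theta_1-\theta)})$ of them. This proves Theorem \ref{thm:general}. \qed

\section{Polynomial curves: linear independence at typical points}

To apply Theorem \ref{thm:general} we need a lower bound for $\mu(M)$. For a curve, every algebraic family of relations has large degree, whatever its dimension.

\begin{lem}\label{lem:BR}
Let $P_1,\dots,P_n$ and $r>n$ be as in Theorem \ref{thm:curves}, and let $M=(P_j(y_i))_{j\le n,\,i\le r}$. Then $M$ has rank $n$ over $\F=\Q(y_1,\dots,y_r)$, and every nonzero subspace $U\subset\ker M$ satisfies
\[
\deg U\ge d_1+\cdots+d_n .
\]
\end{lem}

\begin{proof}
The maximal minors of $M^*=(y_i^{d_j})$ are nonzero and homogeneous of degree $d^*=d_1+\cdots+d_n$. Up to nonzero constants they are the leading forms of the maximal minors of $M$. So $M$ has rank $n$, and we may assume that $d^*>0$.

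Let $\omega$ be the coprime Pl\"ucker vector of $U$. Fixing all but one index in a nonzero coordinate of $\omega$, we obtain a nonzero vector $h\in U$ whose entries are $0$ or, up to sign, coordinates of $\omega$. Let $b\le\deg U$ be the largest degree of an entry of $h$, and let $h^*\ne0$ be the homogeneous part of $h$ of degree $b$. Comparing leading terms in $Mh=0$ gives $M^*h^*=0$.

At a complex point $y$, the matrix $M^*(y)$ has rank less than $n$ only if all the $y_i$ are roots of one nonzero polynomial $\sum_ja_jt^{d_j}$. Each $a\in\mathbb P^{n-1}(\C)$ accounts for finitely many $y$. The ideal $I\subset\Q[y]$ of maximal minors of $M^*$ therefore has codimension, and hence depth, at least $r-n+1$. Under this condition the Buchsbaum--Rim complex is exact \cite[Theorem A2.10]{Eis95}. In particular, the module of polynomial solutions of $M^*h^*=0$ is generated by the solutions that Cramer's rule gives on sets of $n+1$ columns. So the entries of $h^*$ lie in $I$, and $b\ge d^*$.
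\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
The kernel of $M$ has dimension $r-n$, so Lemma \ref{lem:BR} gives $\mu(M)\ge\mu$. Let $\ep'>0$. By Theorem \ref{thm:general}, the first minimum of the lattice exceeds $X^{\mu-\ep'}$ for all but $O(X^{r-c})$ tuples. Outside a hypersurface, the lattice has rank $r-n$ and determinant at most $\det(M(x)M(x)^T)^{1/2}\lesssim X^{(r-n)\mu}$. Minkowski's second theorem then bounds the last minimum by $O(X^{\mu+r\ep'})$. Take $\ep'=\ep/(2r)$.
\end{proof}

We record the two cases needed for Proposition \ref{prop:key}. A fraction with denominator zero is read as $\infty$.

\begin{lem}\label{lem:two}
Let $r\ge n$, and let $M$ have the columns $\phi(y_1),\dots,\phi(y_r)$. Then $\mu(M)\ge\binom n2/(r-n)$. Suppose further that $r>n$ and that $G$ is a nonempty proper subset of $\{1,\dots,r\}$. If $M^G$ is obtained by appending the row $\mathbf 1_G$ to $M$, then $\mu(M^G)\ge\binom n2/(r-n-1)$.
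\end{lem}

\begin{proof}
By Lemma \ref{lem:BR}, it suffices to check that $\ker M^G\ne\ker M$. Choose a set $S$ of $n+1$ indices that meets both $G$ and its complement. The vector supported on $S$ with entries $h_i=\prod_{j\in S\setminus\{i\}}(y_i-y_j)^{-1}$ lies in $\ker M$. The sum $\sum_{i\in G}h_i$ has a pole along $y_i=y_j$ for $i\in S\cap G$ and $j\in S\setminus G$, so it is not zero.
\end{proof}

\section{Proof of Proposition \ref{prop:key} on relations among distinct points}

Throughout this section $n\ge3$.

\subsection{Mean value estimates}

Let
\[
F_H(\theta)=\frac1H\Big|\sum_{h=1}^He(h\theta)\Big|^2=\sum_{|h|\le H}\Big(1-\frac{|h|}H\Big)e(h\theta)
\]
be the Fej\'er kernel. In our notation, the critical case of \cite[Lemma 2.1]{Woo26} states that
\begin{equation}\label{eq:wooley}
\Big\|\sum_{x=1}^HF_H(\beta\cdot\phi(x))\Big\|_{L^K(\T^n)}\lesssim H^{1+\ep}.
\end{equation}

We also use the decoupling theorem of \cite{BDG16} in dimension $n-1$; see \cite{GLYZK21} for its formulation in terms of Fourier supports. Let $Q$ be a positive integer. For $1\le a\le Q$, suppose that $f_a$ has Fourier support within distance $Q^{-(n-1)}$ of the arc $\{(t,\dots,t^{n-1}):(a-1)/Q\le t\le a/Q\}$. Then
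\begin{equation}\label{eq:dec}
\Big\|\sum_af_a\Big\|_p\le C_\ep Q^\ep\Big(\sum_a\|f_a\|_p^2\Big)^{1/2}\qquad(2\le p\le n(n-1)).
\end{equation}
Since $n\ge3$, we may take $p=K$. By the theorems of Fubini and Minkowski, \eqref{eq:dec} persists if one unrestricted frequency coordinate is added. It also holds for finite exponential sums with frequencies in the interiors of these sets, if the norms are replaced by $L^p$ means. To see this, multiply by a wide cutoff with small Fourier support and pass to the limit.

Combining these inputs gives a bound for relations with smaller weights. The passage from the curve to the cone in its proof is the argument of Pramanik and Seeger \cite{PS07}, as used in \cite{BD15}.

\begin{lem}\label{lem:small}
Let $r\le K$ and $H\le X$. The number of pairs $(x,h)$ with $x\in[X]^r$, $h\in\Lambda_x$ and $0<|h_i|\le H$ for every $i$ is $O(X^\ep(XH)^{r/2})$.
\end{lem}

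\begin{proof}
For intervals $I$ and $J$ put
\[
S_{I,J}(\beta)=\sum_{x\in I\cap\Z}\ \sum_{h\in J\cap\Z}e(h\,\beta\cdot\phi(x)).
\]
The number in question is the integral over $\T^n$ of $(2\operatorname{Re}S_{(0,X],[1,H]})^r$. Choose an integer $Q\ge2$ so large that $C_\ep\le Q^\ep$ in \eqref{eq:dec}, and put $T=2nQ^{n-1}$. Split $[1,H]$ into $O(\log 2H)$ intervals $J$, each contained in some $[H_0,(1+1/T)H_0]$. By H\"older's inequality and the triangle inequality, it suffices to prove for each such $J$ that
\begin{equation}\label{eq:SJ}
\|S_{(0,X],J}\|_K\lesssim X^{3\ep}(XH)^{1/2}.
\end{equation}

Let $\mathcal A(Y)$ be the supremum of $\|S_{I,J}\|_K$ over all intervals $I=(x_0,x_0+Y]$. For such an interval, an invertible linear map sends each frequency $h\phi(x)$ to $(h/H_0)\phi(t)$, where $t=(x-x_0)/Y$. The $L^K$ mean of an exponential sum is unchanged by such a map. The last $n-1$ coordinates of the new frequency lie within $\frac12Q^{-(n-1)}$ of $(t,\dots,t^{n-1})$. So \eqref{eq:dec} gives $\mathcal A(Y)\le Q^{1/2+2\ep}\mathcal A(Y/Q)$. Iterating, we find some $Y\le H$ with
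\begin{equation}\label{eq:iter}
\mathcal A(X)\lesssim(X/H)^{1/2+2\ep}\mathcal A(Y).
\end{equation}

An integer translation of $I$ amounts to a unimodular change of the variable $\beta$. To bound $\mathcal A(Y)$, we may therefore assume that $I\cap\Z\subset[H]$. The kernel $V=2F_{2H}-F_H$ has Fourier coefficients equal to $1$ for $|h|\le H$. Hence
\[
S_{I,J}(\beta)=\int_\T\Big(\sum_{h\in J\cap\Z}e(h\theta)\Big)\sum_{x\in I\cap\Z}V(\beta\cdot\phi(x)-\theta)\,d\theta .
\]
The first factor has $L^1$ norm $O(\log2H)$. Subtracting $\theta$ merely translates $\beta_1$. Since Fej\'er kernels are nonnegative, \eqref{eq:wooley} shows that the second factor has $L^K(d\beta)$ norm $O(H^{1+\ep/2})$. Thus $\mathcal A(Y)\lesssim H^{1+\ep}$. Together with \eqref{eq:iter}, this proves \eqref{eq:SJ}.
\end{proof}

\subsection{Regular and irregular tuples}

We prove Proposition \ref{prop:key} by induction on $r$. In both cases (i) and (ii), the inductive hypothesis is case (i) for $r-1$ points:
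\begin{equation}\label{eq:ind}
N_{r-1}(X)\lesssim X^{r-1-\delta_0}\qquad\text{for some }\delta_0>0 .
\end{equation}
There is nothing to prove for $r\le n$, so we assume that $r>n$ and that $X$ is large. Put $\rho=r-n$ in case (i), and $\rho=r-n-1$ in case (ii). In both cases
\begin{equation}\label{eq:rho}
1\le\rho\le\binom n2-1,\qquad\rho\le r-3 .
\end{equation}

For $x\in[X]^r_*$ let $\Lambda_x^G=\{h\in\Lambda_x:\sum_{i\in G}h_i=0\}$. Let $\lambda(x)$ be the least value of $|h|$ on $\Lambda_x^G\setminus\{0\}$, and let $\nu(x)$ be the number of $h\in\Lambda_x^G$ with $|h|\le X$. It suffices to show that
\begin{equation}\label{eq:goal}
\sum_{x\,:\,\lambda(x)\le X}\nu(x)\lesssim X^{r-\delta}.
\end{equation}

We apply Theorem \ref{thm:general} twice. First, by Lemma \ref{lem:two} and \eqref{eq:rho}, the matrix defining $\Lambda^G_x$ has $\mu\ge\binom n2/\rho>1$. So for some $c>0$,
\begin{equation}\label{eq:few}
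\#\{x\in[X]^r_*:\lambda(x)\le X\}\lesssim X^{r-c}.
\end{equation}

Second, fix an index $i$. The vectors in $\Lambda_x^G$ with $h_i=0$ form a lattice that depends only on the tuple $x^{(i)}$ obtained by deleting $x_i$. Call $x^{(i)}$ \emph{exceptional} if this lattice contains a vector with $0<|h|\le X^{1+2/\rho}$. In case (ii), both $G$ and its complement remain nonempty after the deletion. Thus Lemma \ref{lem:two}, applied to $r-1$ points, shows that the corresponding matrix has
\[
\mu\ge\frac{\binom n2}{\rho-1}\ge\frac{\rho+1}{\rho-1}>1+\frac2\rho .
\]
After decreasing $c$, we conclude that for each $i$ there are $O(X^{r-1-c})$ exceptional tuples in $[X]_*^{r-1}$. We call $x$ \emph{regular} if none of $x^{(1)},\dots,x^{(r)}$ is exceptional.

\subsection{The contribution of irregular tuples}

Fix $i$, and consider the $x$ for which $x^{(i)}$ is exceptional. Replacing a nonempty $G$ by its complement does not change $\Lambda_x^G$. After relabeling, we may therefore assume that $i=r$ and $r\notin G$. Let $\mathcal E\subset[X]_*^{r-1}$ be the set of exceptional tuples.

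Write $F=F_{2X}$. For $(\beta,b)\in\T^n\times\T$ put $\psi_j(t)=\beta\cdot\phi(t)+b\,\mathbf 1_G(j)$, and define
\[
Y=\frac1X\sum_{t=1}^XF(\beta\cdot\phi(t)),\qquad
Y'=\frac1X\sum_{t=1}^XF(\beta\cdot\phi(t)+b),\qquad
Z=\frac1{X^{r-1}}\sum_{x'\in\mathcal E}\ \prod_{j<r}F(\psi_j(x_j')).
\]
All integrals below are over $\T^{n+1}$ unless stated otherwise. By orthogonality,
\[
\int\prod_{j\le r}F(\psi_j(x_j))=\sum_{h\in\Lambda_x^G}\prod_{j\le r}\widehat F(h_j)\ge2^{-r}\nu(x).
\]
Since $F\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
X^{-r}\sum_{x\,:\,x^{(r)}\in\mathcal E}\nu(x)\lesssim\int YZ\le\Big(\int Z\Big)^{1/2}\Big(\int Y^2Z\Big)^{1/2}.
\end{equation}

For the first factor we expand again by orthogonality and separate the term $h=0$. By \eqref{eq:ind},
\[
\int Z\le X^{-(r-1)}\big(|\mathcal E|+N_{r-1}(2X)\big)\lesssim X^{-c}+X^{-\delta_0}.
\]

For the second factor, note that $Z\le Y^{r-1-|G|}(Y')^{|G|}$, and that \eqref{eq:wooley} gives $\int Y^K\lesssim X^\ep$. In case (i) we have $r+1\le K$, so $\int Y^2Z\le\int Y^{r+1}\lesssim X^\ep$.

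In case (ii), put $a=r+1-|G|$ and $a'=|G|$. For fixed $\beta_2,\dots,\beta_n$, the functions $Y$ and $Y'$ are independent and identically distributed, and $\int_\T Y\,d\beta_1=1$. H\"older's inequality for the probability measure $Y\,d\beta_1$ yields
\[
\int_\T Y^a\,d\beta_1\int_\T Y^{a'}\,d\beta_1\le\int_\T Y^{a+a'-1}\,d\beta_1 .
\]
As $a+a'-1=K$, we again obtain $\int Y^2Z\lesssim X^\ep$.

By \eqref{eq:CS}, the irregular tuples contribute $O(X^{r-\delta})$ to \eqref{eq:goal} for some $\delta>0$.

\subsection{The contribution of regular tuples}

Let $x$ be regular with $\lambda(x)\le X$. Let $j\ge1$ be the dimension of the span of $\{h\in\Lambda_x^G:|h|\le X\}$. We claim that
\begin{equation}\label{eq:rank}
j\le\frac{r-1}2 .
\end{equation}
This is clear for $j=1$, since $r\ge4$. For $j\ge2$, choose independent $v_1,\dots,v_j\in\Lambda_x^G$ of norm at most $X$, and put $T=\lceil(3jX)^{1/(j-1)}\rceil$. Consider the $T^j$ combinations of these vectors with coefficients in $[T]$. Their last coordinates take at most $2jTX+1<T^j$ values, so two of them share a last coordinate. The difference is a nonzero $h\in\Lambda_x^G$ with $h_r=0$ and $|h|\lesssim X^{1+1/(j-1)}$. Because $x^{(r)}$ is not exceptional and $X$ is large, we must have $1/(j-1)\ge2/\rho$. Thus $j\le1+\rho/2$, and \eqref{eq:rank} follows from \eqref{eq:rho}.

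The vectors counted by $\nu(x)$ are $\lambda(x)$-separated and lie in a space of dimension $j$. Hence
\begin{equation}\label{eq:nu}
\nu(x)\lesssim\big(X/\lambda(x)\big)^{(r-1)/2}.
\end{equation}
Put $\eta=c/r$. By \eqref{eq:few} and \eqref{eq:nu}, the regular tuples with $X^{1-\eta}<\lambda(x)\le X$ contribute $O(X^{r-c/2})$ to \eqref{eq:goal}.

For the remaining tuples, let $H\le2X^{1-\eta}$ be a power of two with $H/2<\lambda(x)\le H$. Regularity ensures that a shortest nonzero vector of $\Lambda_x^G$ has no zero coordinate. By Lemma \ref{lem:small}, each $H$ therefore accounts for $O(X^\ep(XH)^{r/2})$ tuples. Using \eqref{eq:nu}, we bound their total contribution by a constant times
\[
\sum_HX^\ep(XH)^{r/2}(X/H)^{(r-1)/2}=X^{r+\ep}\sum_H(H/X)^{1/2}\lesssim X^{r-\eta/2+\ep}.
\]
This establishes \eqref{eq:goal} and closes the induction. Proposition \ref{prop:key} and Theorem \ref{thm:main} are proved. \qed

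\section{Proof of Theorem \ref{thm:poisson}: the correlation functions}

Put $n=d+1$, so that $K=(d+1)(d+2)/2$. By Poisson summation,
\begin{equation}\label{eq:poisson}
R_m(f,X,\alpha)=X^{-m}\sum_{x\in[X]^m_*}\ \sum_{\substack{h\in\Z^m\\h_1+\cdots+h_m=0}}
\widehat f\Big(\frac{h_1}X,\dots,\frac{h_{m-1}}X\Big)\,e\Big(\sum_{i=1}^mh_iP(x_i)\Big).
\end{equation}
The terms with $h=0$ contribute $\int f+O(X^{-1})$. Fix a small $\ep>0$ and put $X_1=\lceil X^{1+\ep}\rceil$. Since $\widehat f$ decays rapidly, the terms with $|h|>X_1$ contribute $O(X^{-1})$, uniformly in $\alpha$. Let $R^*(\alpha)$ be the sum of the remaining terms.

\subsection{The mean}

Integration in $\alpha$ retains exactly the terms with $h\in\Lambda_x$. If $m<K$, Proposition \ref{prop:key} gives
\[
\Big|\int_{\T^d}R^*\,d\alpha\Big|\lesssim X^{-m}N_m(X_1)\lesssim X^{-m}X_1^{m-\delta}.
\]
For small $\ep$ this is a negative power of $X$, which proves the first assertion of (a).

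Now let $m\ge K$ and $\vartheta=0$. Choose $f\in C_c^\infty$ with $\widehat f\ge0$ everywhere and $\widehat f\ge1$ on $[-1,1]^{m-1}$; a suitable multiple of the autocorrelation of a narrow bump function will do. Then \eqref{eq:poisson} shows that
\[
\int_{\T^d}R_m\,d\alpha\ge\int f+X^{-m}N_m(X)-O(X^{-1}).
\]
By Lemma \ref{lem:lower}, the middle term is bounded away from zero. This completes the proof of (a).

\subsection{The variance}

Suppose that $2m\le K$. By orthogonality, $\int|R^*|^2\,d\alpha\lesssim X^{-2m}\mathcal Q$. Here $\mathcal Q$ counts the solutions of
\[
\sum_{i=1}^mh_i\phi(x_i)-\sum_{i=1}^m\tilde h_i\phi(\tilde x_i)=0
\]
with $x,\tilde x\in[X_1]^m_*$, with $0<|h|,|\tilde h|\le X_1$, and with $\sum_ih_i=0$. We regard these as solutions of \eqref{eq:lin} with $s=2m$, and divide them into three classes.

First consider the diagonal solutions. If $h$ has exactly $t$ nonzero entries, there are $O(X_1^m)$ choices for $x$ and $O(X_1^{t-1})$ choices for $h$. The nonzero entries of $\tilde h$, and the corresponding entries of $\tilde x$, are then determined up to order. There are $O(X_1^{m-t})$ choices for the rest of $\tilde x$. This class therefore contributes $O(X_1^{2m-1})$.

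Next consider the off-diagonal solutions in which the entries of $(x,\tilde x)$ take fewer than $K$ distinct values. They contribute $O(X_1^{2m-\delta})$, by Lemma \ref{lem:merge} and case (i) of Proposition \ref{prop:key}.

In any other solution, $2m=K$ and all the entries of $(x,\tilde x)$ are distinct. These contribute $O(X_1^{2m-\delta})$, by case (ii) of Proposition \ref{prop:key} with $G=\{1,\dots,m\}$.

Taking $\ep$ small, we conclude that for some $\delta'>0$,
\begin{equation}\label{eq:var}
\int_{\T^d}\Big|R_m(f,X,\alpha)-\int f\Big|^2d\alpha\lesssim_fX^{-\delta'}.
\end{equation}

\subsection{Almost sure convergence}

The passage from \eqref{eq:var} to (b) is standard; compare \cite{RS98}. Let $X(j)=j^A$, where $A$ is an integer with $A\delta'>1$. Choose a countable family $\mathcal F$ of nonnegative functions in $C_c^\infty(\R^{m-1})$ with the following property. For every nonnegative $f\in C_c^\infty$ and every $\ep>0$, there are $f^\pm\in\mathcal F$ such that $\int(f^+-f^-)<\ep$ and
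\[
f^-(\tau v)\le f(v)\le f^+(\tau v)
\]
for all $v$ and all $\tau$ sufficiently close to $1$.

The bounds \eqref{eq:var} are summable along $X(j)$. Hence, for almost every $\alpha$, we have $R_m(f,X(j),\alpha)\to\int f$ for all $f\in\mathcal F$. Fix such an $\alpha$, and let $f$ and $f^\pm$ be as above. Since $X(j+1)/X(j)\to1$, for large $j$ and $X(j)\le X\le X(j+1)$ we have
\[
\frac{X(j)}X\,R_m(f^-,X(j),\alpha)\le R_m(f,X,\alpha)\le\frac{X(j+1)}X\,R_m(f^+,X(j+1),\alpha).
\]
Letting $X\to\infty$ and then $\ep\to0$ proves (b) for nonnegative $f$. Every test function is a linear combination of nonnegative ones, so the theorem follows. \qed

\end{document}
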